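\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vr}{\mathbf{r}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\title{Jacobians of graphs with prescribed pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

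\begin{abstract}
The Jacobian, or critical group, of a finite connected graph is a finite abelian group with a nondegenerate symmetric pairing. A question of Bosch and Lorenzini asks which groups with pairing arise in this way. We show that exactly three indecomposable groups with pairing fail to arise, and that only finitely many groups with pairing of any given $2$-rank fail to arise. If arithmetical structures are allowed, there are no exceptions. We also show that every group with pairing whose invariant factors are all sufficiently large is the Jacobian of a planar biconnected graph. These results remove the generalized Riemann hypothesis from a theorem of Gaudet, Jensen, Ranganathan, Wawrykow, and Weisman, and they disprove two conjectures of the same authors.
\end{abstract}

\section{Introduction}

The Jacobian of a graph is the combinatorial form of the component group of a degenerating curve, and it carries a pairing that corresponds to Grothendieck's pairing on component groups~\cite{BL}. Every finite abelian group is the Jacobian of a wedge of cycles. The realization problem becomes harder once we prescribe the pairing or forbid cut vertices. In this paper, we treat both problems by means of Euclidean chains.

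All our graphs are finite and connected. Parallel edges are allowed, and loops are discarded. Let $L$ be the Laplacian matrix of a graph $G$, and let $\Div^0(G)$ be the group of integer vectors on the vertices whose entries sum to zero. The \emph{Jacobian} $\Jac(G)$ is the quotient of $\Div^0(G)$ by the image of $L$. Its order is the number $\tau(G)$ of spanning trees. For $D,D'\in\Div^0(G)$, set
\[
R_G(D,D')=\varphi^TD',\qquad\text{where $\varphi$ is a rational vector with }L\varphi=D.
\]
This form is symmetric and positive definite, and $R_G(s-t,s-t)$ is the effective resistance between vertices $s$ and $t$. Reducing it modulo $\ZZ$ gives a nondegenerate pairing $\langle\cdot,\cdot\rangle$ on $\Jac(G)$; see~\cite{BL,Sho}. A finite abelian group with a nondegenerate symmetric pairing into $\QQ/\ZZ$ is called a \emph{group with pairing}. Isomorphisms of such groups must preserve the pairing, and $\oplus$ denotes orthogonal sum.

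For $a$ coprime to $n$, let $C_n(a)$ be $\ZZ/n\ZZ$ with $\langle 1,1\rangle=a/n$. Let $E_k$ and $F_k$ be $(\ZZ/2^k\ZZ)^2$ with the respective Gram matrices
\[
\frac{1}{2^k}\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad\frac{1}{2^k}\begin{pmatrix}2&1\\1&2\end{pmatrix},
\]
so that $F_1=E_1$. Wall~\cite{Wall} showed that every group with pairing is an orthogonal sum of indecomposable ones, and that these are the $C_n(a)$ with $n$ a prime power, the $E_k$, and the $F_k$.

The question of which groups with pairing are Jacobians goes back to Bosch and Lorenzini~\cite{BL}. The strongest results known to us are those of Gaudet, Jensen, Ranganathan, Wawrykow, and Weisman~\cite{GJRWW}. They realized all groups with pairing of odd order under the generalized Riemann hypothesis, and unconditionally those whose order has only large prime factors. They also realized the cyclic $2$-groups. Among the $E_k$ and $F_k$, the only one realized was $F_2\cong\Jac(K_4)$. They showed that no sum of copies of $E_1$ is a Jacobian and conjectured the same for every $E_k$. They further conjectured that, for each $n$, only finitely many of the groups $(\ZZ/n\ZZ)^j$ are Jacobians of biconnected graphs. A stronger form of this conjecture, that only finitely many biconnected graphs have a Jacobian of exponent $n$, is known for $n\leq3$; see~\cite{LLQZ}.

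Our method comes from the work of Archer, Bishop, Diaz-Lopez, Garc\'ia Puente, Glass, and Louwsma on bidents~\cite{bidents}. There, two consecutive labels determine a whole smooth tail, namely a Euclidean chain in the sense of~\cite{AB}. A tail can therefore be treated as a freely chosen pair of integers, and critical groups are prescribed by choosing that pair. We attach such tails to a few small fixed graphs. The dictionary between continued fractions and series--parallel graphs that we use for this is classical; see~\cite{CKP} for a recent application to spanning trees.

Section~\ref{sec:networks} develops these tools and disposes of cyclic groups. In Section~\ref{sec:indec}, we place two chains on the diagonals of a $4$-cycle and obtain the following classification. It shows that the first conjecture above fails for all $k\geq3$.

\begin{namedthm*}{Theorem~\ref{thm:indec}}
The groups with pairing $E_1$, $E_2$, and $F_3$ are not Jacobians of graphs. Every other indecomposable group with pairing is the Jacobian of a planar graph.
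\end{namedthm*}

The three exceptions disappear for the more general matrices that come from degenerating curves: every group with pairing is the critical group of an arithmetical structure (Theorem~\ref{thm:arith}). In Section~\ref{sec:rank}, we force a chain to pass through a prescribed pair of integers. This lets a large summand absorb the exceptional ones.

\begin{namedthm*}{Theorem~\ref{thm:rank}}
For each $k$, all but finitely many groups with pairing that have at most $k$ even invariant factors are Jacobians of planar graphs.
\end{namedthm*}

Sums of copies of $E_1$ show that the restriction on even invariant factors cannot be dropped. Finally, in Section~\ref{sec:biconn}, we show that the second conjecture fails for every large $n$.

\begin{namedthm*}{Theorem~\ref{thm:biconn}}
The following statements hold.
\begin{enumerate}[$(a)$]
\item If $n=17$ or $n>4416$, then for every $j\geq1$ there is a planar biconnected graph whose Jacobian is isomorphic as a group to $(\ZZ/n\ZZ)^j$.
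\item There is a constant $N_0$ such that every nontrivial group with pairing whose invariant factors all exceed $N_0$ is the Jacobian of a planar biconnected graph.
\end{enumerate}
\end{namedthm*}

Two questions remain. We do not list the exceptions in Theorem~\ref{thm:rank}, although every decomposition of an exception into indecomposables must involve $E_1$, $E_2$, or $F_3$. We also do not determine exactly which $n\leq4416$ satisfy the conjecture on biconnected graphs.

\section{Networks and Euclidean chains}\label{sec:networks}

This section describes how Jacobians behave under gluing and then converts Euclidean chains into graphs. We will use the following standard facts; see~\cite{Wall} and~\cite[Chapter~8]{Cassels}.

\begin{enumerate}[(P1)]
\item The group $C_n(a)$ depends only on $a$ modulo squares of units of $\ZZ/n\ZZ$.
\item If $n$ is an odd prime power, a pairing on $(\ZZ/n\ZZ)^j$ with Gram matrix $\frac1nB$ is determined up to isomorphism by $j$ and by $\det B$ modulo squares of units.
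\item If $\beta$ is odd, the pairing on $(\ZZ/2^k\ZZ)^2$ with Gram matrix $2^{-k}\left(\begin{smallmatrix}2\alpha&\beta\\ \beta&2\gamma\end{smallmatrix}\right)$ is isomorphic to $E_k$ when $\alpha\gamma$ is even and to $F_k$ when $\alpha\gamma$ is odd.
\end{enumerate}

\subsection{Gluing}

We begin with the criterion by which we will recognize a Jacobian.

\begin{lemma}\label{lem:recognize}
Let $\Gamma$ and $\Gamma'$ be groups with pairing of the same order. If some elements of $\Gamma$ have the same Gram matrix modulo $\ZZ$ as a generating set of $\Gamma'$, then $\Gamma\cong\Gamma'$.
\end{lemma}

\begin{proof}
Let $S$ be the subgroup that these elements generate. The quotient of $S$ by the radical of the pairing on $S$ is isomorphic to $\Gamma'$. Comparing orders shows that $S=\Gamma$ and that the radical is trivial.
\end{proof}

The \emph{wedge} of two graphs is formed by identifying one vertex of each. Its form $R$ is the orthogonal sum of the two forms, so its Jacobian is the orthogonal sum of the two Jacobians. Wedges of planar graphs are planar. The next lemma deals with identifications inside a single graph.

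\begin{lemma}\label{lem:identify}
Let $(s_1,t_1),\dotsc,(s_h,t_h)$ be pairs of vertices of $G$ that, regarded as edges, form a forest. Let $G'$ be obtained by identifying each $s_i$ with $t_i$. Set $\eta_i=s_i-t_i$ and $P=(R_G(\eta_i,\eta_j))$. For $D\in\Div^0(G)$, let $\overline D$ be its image in $\Div^0(G')$, and let $w(D)=(R_G(D,\eta_i))_i$.
\begin{enumerate}[$(a)$]
\item We have $R_{G'}(\overline D,\overline{D'})=R_G(D,D')-w(D)^TP^{-1}w(D')$ and $\tau(G')=\tau(G)\det P$.
\item Give the group
\[
A=\{(x,w)\in\Jac(G)\times\QQ^h : w_i\equiv\langle x,\eta_i\rangle \bmod \ZZ\text{ for all }i\}
\]
the $\QQ/\ZZ$-valued form $\langle x,x'\rangle-w^TP^{-1}w'$. Then $\Jac(G')$ is isomorphic to the quotient of $A$ by its radical, with the class of $\overline D$ corresponding to $([D],w(D))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\eta_i$ are linearly independent, so $P$ is invertible. Let $\lambda=P^{-1}w(D)$, and choose $\varphi$ with $L\varphi=D-\sum\lambda_i\eta_i$. Then $\varphi(s_i)=\varphi(t_i)$ for all $i$. Hence $\varphi$ descends to $G'$, where its Laplacian is $\overline D$, and the first formula follows. The second is Kirchhoff's formula for effective resistance when $h=1$. In general it follows by identifying one pair at a time, since the first formula replaces $P$ by a Schur complement at each step.

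For $(b)$, the forest condition gives an integer vector $\psi$ with any prescribed integer differences $\psi(s_i)-\psi(t_i)$. Adding $L\psi$ to $D$ fixes $[D]$ and adds these differences to $w(D)$. Thus $D\mapsto([D],w(D))$ maps $\Div^0(G)$ onto $A$. The group $\Div^0(G)$ also maps onto $\Jac(G')$, and by $(a)$ the two forms have the same pullback. Since the pairing on $\Jac(G')$ is nondegenerate, both groups in the statement are the quotient of $\Div^0(G)$ by the radical of this pullback.
\end{proof}

A \emph{network} is a graph $X$ with two distinct \emph{terminals} $s$ and $t$. We write $\delta=s-t$ and call $R_X(\delta,\delta)$ the \emph{resistance} of $X$. Suppose the resistance is $b/a$ in lowest terms. The order of $\delta$ in $\Jac(X)$ is then a multiple of $a$, and we say that $X$ is \emph{split} if it equals $a$. In that case $\delta$ generates a copy of $C_a(b)$, so
\[
\Jac(X)=C_a(b)\oplus H(X),\qquad\text{where }H(X)=\delta^\perp.
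\]
We call $H(X)$ the \emph{hidden part} of $X$ and the pair $(a+b,b)$ its \emph{type}.

\begin{proposition}\label{prop:attach}
Let $K$ be a graph, and let $X_1,\dotsc,X_h$ be networks with terminal differences $\delta_i$ and resistances $\rho_i$. Form $G$ by identifying the terminals of $X_i$ with distinct vertices $s_i$ and $t_i$ of $K$. Set $\varepsilon_i=s_i-t_i$ and $P=(R_K(\varepsilon_i,\varepsilon_j))+\diag(\rho_1,\dotsc,\rho_h)$.
\begin{enumerate}[$(a)$]
\item Up to isomorphism, $\Jac(G)$ is determined by $P$, by $\Jac(K)$ with the classes of the $\varepsilon_i$, and by the groups $\Jac(X_i)$ with the classes of the $\delta_i$.
\item For $D,D'\in\Div^0(K)$, we have $R_G(D,D')=R_K(D,D')-w(D)^TP^{-1}w(D')$, where $w(D)=(R_K(D,\varepsilon_i))_i$.
\item If each $X_i$ is split and $\rho_i$ has denominator $a_i$, then
\[
\Jac(G)\cong H(X_1)\oplus\dotsb\oplus H(X_h)\oplus\Gamma',
\]
where $\Gamma'$ has order $\tau(K)a_1\dotsm a_h\det P$ and contains the image of $\Div^0(K)$.
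\end{enumerate}
\end{proposition}

\begin{proof}
Wedge each $X_i$ to $K$ at $s_i$, and then identify its other terminal with $t_i$. Lemma~\ref{lem:identify} applies to the second step with $\eta_i=\varepsilon_i-\delta_i$, and it gives $(a)$ and $(b)$. In $(c)$, the hidden parts are orthogonal to all the $\eta_i$ and to $\Jac(K)$. They therefore split off orthogonally from $A$, with a complement containing the image of $\Div^0(K)$. The order of $\Gamma'$ follows from $\tau(G)=\tau(K)\det P\prod\tau(X_i)$.
\end{proof}

\subsection{Euclidean chains}

We call a graph \emph{biconnected} if it has at least two edges and no cut vertex. For a network $X$, let $X^+$ be $X$ with one more edge joining the terminals. We say that $X$ is \emph{admissible} if $X^+$ is planar and biconnected. Replacing an edge of a planar biconnected graph by an admissible network gives a planar biconnected graph. In particular, series and parallel connections of admissible networks are admissible.

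A network $X$ is a \emph{piece} of a graph or network $G$ if it is a subgraph of $G$ and none of its nonterminal vertices is a terminal of $G$ or meets an edge outside $X$.

\begin{lemma}\label{lem:extend}
Let $X$ be an admissible split network of type $(m,b)$.
\begin{enumerate}[$(a)$]
\item The network $X^+$ is split, with resistance $b/m$ and hidden part $H(X)$. In particular, $\Jac(X^+)\cong C_m(b)\oplus H(X)$.
\item For every integer $d\geq2$, there is an admissible split network of type $(dm-b,m)$ that has hidden part $H(X)$ and contains $X$ as a piece.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=m-b$, and apply Proposition~\ref{prop:attach} with $K$ a single edge. Then $P=m/a$, the new resistance is $1-a/m=b/m$, and $\abs{\Gamma'}=m$. The terminal difference lies in $\Gamma'$ and has order divisible by $m$, so it generates $\Gamma'$. This proves $(a)$.

For $(b)$, first add an edge in series. This changes the resistance to $m/a$ and changes neither the Jacobian nor the class of $\delta$. Then add $d-2$ edges between the new terminals. By $(a)$, the result is split, with hidden part $H(X)$ and resistance $m/(a+(d-2)m)$. Its type is $(dm-b,m)$.
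\end{proof}

Let $m>b\geq1$ be coprime. Their \emph{Euclidean chain} has $r_0=m$ and $r_1=b$, and $r_{i+1}$ is the least nonnegative residue of $-r_{i-1}$ modulo $r_i$. The chain decreases strictly and consecutive terms are coprime, so it ends with $r_\ell=1$ and $r_{\ell+1}=0$. We have
\begin{equation}\label{eq:chain}
r_{i-1}+r_{i+1}=d_ir_i\qquad(1\leq i\leq\ell)
\end{equation}
with integers $d_i\geq2$. These are the equations of a smooth tail in~\cite[Section~2]{bidents}. Lemma~\ref{lem:extend}$(b)$ with $d=d_i$ passes from type $(r_i,r_{i+1})$ to type $(r_{i-1},r_i)$, and smoothness is exactly what makes the number $d_i-2$ of added edges nonnegative.

\begin{proposition}\label{prop:chain}
For all coprime $m>b\geq1$, there is an admissible split network $X(m,b)$ of type $(m,b)$ with trivial hidden part.
\end{proposition}

\begin{proof}
The network consisting of $d_\ell-1$ parallel edges is split of type $(d_\ell,1)=(r_{\ell-1},r_\ell)$, and its hidden part is trivial. Apply Lemma~\ref{lem:extend}$(b)$ with $d=d_{\ell-1},\dotsc,d_1$ in turn.
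\end{proof}

For example, the chain $5,3,1$ gives a double edge in series with a single edge, and the chain $7,4,1$ gives a triple edge in series with a single edge. We will return to these two networks in Section~\ref{sec:biconn}.

\begin{corollary}\label{cor:cyclic}
Every orthogonal sum of cyclic groups with pairing is the Jacobian of a planar graph. In particular, so is every group with pairing of odd order.
\end{corollary}

\begin{proof}
We have $\Jac(X(m,b)^+)\cong C_m(b)$ by Lemma~\ref{lem:extend}$(a)$. Now take wedges.
\end{proof}

The graphs $X(m,b)^+$ are the familiar Tait graphs of two-bridge links. We therefore regard Corollary~\ref{cor:cyclic}, which is the unconditional form of the theorem in~\cite{GJRWW}, as an observation about a classical construction.

\section{Indecomposable groups with pairing}\label{sec:indec}

After Corollary~\ref{cor:cyclic}, the indecomposable groups left to consider are the $E_k$ and $F_k$. We first construct all but three of them and then rule out those three.

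\subsection{Two chains on a \texorpdfstring{$4$}{4}-cycle}

Given networks $X$ and $X'$, let $W(X,X')$ be the $4$-cycle $v_1v_2v_3v_4$ with $X$ attached at $v_1,v_3$ and $X'$ attached at $v_2,v_4$. Electrically, this is a balanced Wheatstone bridge. It is $K_4$ with two edges replaced by networks, so it is planar and biconnected when $X$ and $X'$ are admissible.

\begin{proposition}\label{prop:wheatstone}
Let $k\geq2$, let $n$ and $n'$ be odd, and let $X$ and $X'$ be split networks of types $(2^{k-1}n,b)$ and $(2^{k-1}n',b')$. Suppose that
\[
T=2^{k-1}+nb+n'b'
\]
is divisible by $4$. Then
\[
\Jac(W(X,X'))\cong H(X)\oplus H(X')\oplus\Theta\oplus C_n(2^{k+1}b)\oplus C_{n'}(2^{k+1}b'),
\]
where $\Theta=E_k$ if $T\equiv0\pmod 8$ and $\Theta=F_k$ if $T\equiv4\pmod 8$.
\end{proposition}

\begin{proof}
Write $m=2^{k-1}n$ and $m'=2^{k-1}n'$. Both are even, so $b$ and $b'$ are odd. Let $K$ be the $4$-cycle, let $G=W(X,X')$, and set $f=v_1-v_3$, $f'=v_2-v_4$, and $u=v_1-v_2$. In $K$, the vectors $f$ and $f'$ are orthogonal and have norm $1$, while
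\[
R_K(u,f)=\tfrac12,\qquad R_K(u,f')=-\tfrac12,\qquad R_K(u,u)=\tfrac34.
\]
In Proposition~\ref{prop:attach}, we thus have $P=\diag\bigl(\frac{m}{m-b},\frac{m'}{m'-b'}\bigr)$ and $\abs{\Gamma'}=4mm'=4^knn'$. By part $(b)$ of that proposition, the Gram matrix of $f,f',u$ under $R_G$ is
\[
\begin{pmatrix}
\frac bm&0&\frac b{2m}\\[3pt]
0&\frac{b'}{m'}&-\frac{b'}{2m'}\\[3pt]
\frac b{2m}&-\frac{b'}{2m'}&\frac14\bigl(1+\frac bm+\frac{b'}{m'}\bigr)
\end{pmatrix}.
\]

Let $e=nn'$. The elements $2^kf$ and $2^kf'$ have self-pairings $2^{k+1}b/n$ and $2^{k+1}b'/n'$. Modulo $\ZZ$, they are orthogonal to each other and to both $ef$ and $eu$. The Gram matrix of $ef$ and $eu$ is
\[
\frac1{2^k}\begin{pmatrix}2\alpha&\alpha\\ \alpha&T'/2\end{pmatrix},\qquad\text{where }\alpha=n(n')^2b\text{ and }T'=2^{k-1}e^2+n(n')^2b+n^2n'b'.
\]
Here $\alpha$ is odd, and $T'\equiv T\pmod8$ because odd squares are $1$ modulo $8$. By (P3) with $\gamma=T'/4$, this matrix defines $\Theta$. Lemma~\ref{lem:recognize} now identifies $\Gamma'$.
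\end{proof}

For example, put a triple edge on one diagonal and a path of length $3$ on the other. These networks have types $(4,1)$ and $(4,3)$, so $T=8$. The resulting graph has six vertices, ten edges, and Jacobian $E_3$.

\subsection{Three exceptions}

\begin{lemma}\label{lem:E1E2}
Neither $E_2$ nor any nonempty sum of copies of $E_1$ is a Jacobian.
\end{lemma}

\begin{proof}
A Jacobian is generated by the differences $s-t$ along edges $st$. For a cut edge this class is zero. For any other edge the resistance lies strictly between $0$ and $1$. Hence a Jacobian is generated by elements of nonzero self-pairing. A sum of copies of $E_1$ has no such elements. In $E_2$, the element $(x,y)$ has self-pairing $xy/2$, so all such elements lie in the proper subgroup defined by $x\equiv y\pmod2$.
\end{proof}

\begin{lemma}\label{lem:F3}
The group with pairing $F_3$ is not a Jacobian.
\end{lemma}

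\begin{proof}
Suppose $\Jac(G)\cong F_3$. Since $F_3$ is indecomposable, we may assume that $G$ is biconnected. A graph with a $K_5$ or $K_{3,3}$ minor has at least $81$ spanning trees, and $\tau(G)=64$, so $G$ is planar.

The element $(x,y)$ of $F_3$ has self-pairing $(x^2+xy+y^2)/4$, and the numerator is odd or divisible by $4$. Thus every edge of $G$ has resistance $1/4$ or $3/4$. The Gram matrices of the oriented edges of $G$ and of its planar dual sum to the identity matrix, since they are the projections onto the cut space and the cycle space of $G$. The Jacobian of the dual is therefore $F_3$ with its pairing negated, which is again $F_3$ by (P3). Passing to the dual if necessary, we may assume that some edge $uv$ has resistance $1/4$.

Let $\psi$ satisfy $L\psi=8(u-v)$ and $\psi(v)=0$. Then $\psi(u)=2$, and $\psi$ is integer valued because $F_3$ has exponent $8$. Let $S$ be the set of vertices other than $u$ and $v$. It is nonempty, since $F_3$ is not cyclic. As $G-u$ and $G-v$ are connected, the maximum principle gives $0<\psi<2$ on $S$. Hence $\psi=1$ on $S$. The equation at $z\in S$ says that $z$ has the same number $t_z$ of edges to $u$ as to $v$. The equation at $u$ then gives
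\[
t\coloneqq\sum_{z\in S}t_z\in\{2,4,6\}.
\]

Form $G'$ by identifying $u$ and $v$ to a vertex $o$. By Lemma~\ref{lem:identify}$(a)$, we have $\tau(G')=16$ and
\begin{equation}\label{eq:sixteenths}
R_{G'}(o-z,o-z)=R_G(u-z,u-z)-\tfrac1{16}\in\bigl\{\tfrac3{16},\tfrac{11}{16}\bigr\}\qquad\text{whenever }t_z>0.
\end{equation}
Suppose $S$ induces a disconnected subgraph. Then $G'$ is a wedge at $o$ of at least two graphs, each with a pair of parallel edges. Each of them has at most $8$ spanning trees, so its resistances have denominators at most $8$, contrary to~\eqref{eq:sixteenths}. Thus $S$ induces a connected subgraph.

If only one vertex $z$ has $t_z>0$, its resistance to $o$ is $1/(2t)$, which again contradicts~\eqref{eq:sixteenths}. So there are at least two such vertices. Take a spanning tree on $S$ and an edge of it that separates two of them, and let $t'$ and $t''$ be the sums of the $t_z$ on the two sides. Keeping this edge yields $2t$ spanning trees of $G'$, and deleting it yields $4t't''\geq4(t-1)$ more. Hence $6t-4\leq16$, so $t=2$. Now $o$ is joined by double edges to exactly two vertices. The resistance from $o$ to either one is the parallel combination of $1/2$ with a number larger than $1/2$. It lies strictly between $1/4$ and $1/2$, which contradicts~\eqref{eq:sixteenths}.
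\end{proof}

\begin{theorem}\label{thm:indec}
The groups with pairing $E_1$, $E_2$, and $F_3$ are not Jacobians of graphs. Every other indecomposable group with pairing is the Jacobian of a planar graph.
\end{theorem}

\begin{proof}
The first statement is contained in Lemmas~\ref{lem:E1E2} and~\ref{lem:F3}, and Corollary~\ref{cor:cyclic} handles cyclic groups. For the rest, apply Proposition~\ref{prop:wheatstone} with $n=n'=1$ to $X(2^{k-1},1)$ and $X(2^{k-1},b')$. Taking $b'=2^{k-1}-1$ gives $T=2^k$, and hence $F_2$ for $k=2$ and $E_k$ for $k\geq3$. Taking $b'=3$ gives $F_k$ for $k\geq4$.
\end{proof}

\subsection{Arithmetical structures}

Let $G$ have adjacency matrix $A_G$. Following Lorenzini~\cite{L89}, an \emph{arithmetical structure} consists of positive integer vectors $\vd$ and $\vr$, with $\vr$ primitive, such that $L=\diag(\vd)-A_G$ satisfies $L\vr=0$. Its \emph{critical group} is the group of integer vectors orthogonal to $\vr$, modulo the image of $L$. The pairing is defined by the same formula as for Jacobians~\cite{BL}, which are the case $\vr=(1,\dotsc,1)$.

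\begin{theorem}\label{thm:arith}
Every group with pairing is the critical group of an arithmetical structure in which some entry of $\vr$ equals $1$.
\end{theorem}

\begin{proof}
Suppose $r_v=1$, and let $L_v$ be $L$ with the row and column of $v$ removed. Forgetting the coordinate $v$ identifies the critical group with the cokernel of $L_v$, with pairing given by $L_v^{-1}$. If we wedge two structures at such vertices and add the two $d$-values there, the critical groups therefore add orthogonally. By Corollary~\ref{cor:cyclic}, it suffices to realize each $E_k$ and each $F_k$ with $k\geq2$.

Let $N=2^k$. Take $(p_1,p_2,p_3,p_4)=(N-1,N-1,1,1)$ for $E_k$, and take $(1,1,N-3,1)$ for $F_k$. Form a tree with a central vertex labeled $N$ and four tails, labeled by the remaining positive terms of the Euclidean chains of the pairs $(N,p_i)$. By~\eqref{eq:chain} and the fact that $N$ divides $\sum p_i$, these labels are the vector $\vr$ of an arithmetical structure. Its leaves $z_1,\dotsc,z_4$ have label $1$. On a tree, the critical group has order $\prod_v r_v^{\deg(v)-2}$ by~\cite[Corollary~2.5]{L89}, and here this product is $N^2$.

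The matrix $\diag(\vr)L\diag(\vr)$ is the Laplacian of the tree with conductance $r_ur_v$ on each edge $uv$. Hence the Gram matrix of $z_1-z_4$ and $z_2-z_4$ is
\[
\begin{pmatrix}\rho_1+\rho_4&\rho_4\\ \rho_4&\rho_2+\rho_4\end{pmatrix},
\]
where $\rho_i$ is the sum of $1/(r_ur_v)$ along the $i$-th tail. This sum is $1/N$ when $p_i=1$. When $p_i=N-1$, the chain is $N,N-1,\dotsc,1$ and the sum is $(N-1)/N$. Modulo $\ZZ$, we obtain the Gram matrices of $E_k$ and $F_k$, respectively, and Lemma~\ref{lem:recognize} applies.
\end{proof}

\section{Groups of bounded \texorpdfstring{$2$}{2}-rank}\label{sec:rank}

Although $E_1$, $E_2$, and $F_3$ are not Jacobians, they are hidden parts of networks. In this section, we place such a network at the far end of a Euclidean chain whose first term is prescribed.

\subsection{Hidden parts}

\begin{lemma}\label{lem:hidden}
Each $E_k$ and each $F_k$ is the hidden part of an admissible split network.
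\end{lemma}

\begin{proof}
Let $N=2^k$ and $\beta\in\{1,3\}$. Connect $X(N+1,1)$, $X(N+1,1)$, and $X(N+\beta,\beta)$ in series. The Jacobian is $C_N(1)\oplus C_N(1)\oplus C_N(\beta)$, generated by the three terminal differences $\delta_1,\delta_2,\delta_3$. Their sum $\delta$ has order $N$, and the resistance $(2+\beta)/N$ is in lowest terms, so the network is split. Its hidden part has order $N^2$ and contains $\delta_1-\delta_2$ and $\beta\delta_2-\delta_3$. These have Gram matrix
\[
\frac1N\begin{pmatrix}2&-\beta\\-\beta&\beta^2+\beta\end{pmatrix}.
\]
By (P3) and Lemma~\ref{lem:recognize}, the hidden part is $F_k$ for $\beta=1$ and $E_k$ for $\beta=3$.
\end{proof}

\begin{lemma}\label{lem:combine}
Any two admissible split networks $X$ and $X'$ are edge-disjoint pieces of an admissible split network with hidden part $H(X)\oplus H(X')$.
\end{lemma}

\begin{proof}
Let the resistances be $b/a$ and $b'/a'$ in lowest terms, and let $j$ be the product of the primes that divide $a$ but not $a'$. Add $j$ edges between the terminals of $X'$. By Lemma~\ref{lem:extend}$(a)$, this preserves the hidden part and changes the denominator to $a''=a'+jb'$, which is coprime to $a$. Connect the result in series with $X$. The new terminal difference has order $aa''$ and generates both of the old ones, and the new resistance has denominator $aa''$.
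\end{proof}

\subsection{Chains through a given pair}

\begin{proposition}\label{prop:through}
Let $X$ be an admissible split network of type $(m,b)$, and let $M$ be a positive integer. There is an open interval $I$ of length $\frac{M}{m(m-b)}$ with the following property. For every integer $c\in I$ coprime to $M$, the network $X$ is a piece of an admissible split network with hidden part $H(X)$ and type $(M,b_1)$, where $b_1c\equiv1\pmod M$.
\end{proposition}

\begin{proof}
Choose integers $u$ and $v$ with $ub-vm=1$, and let
\[
I=\left(\frac{uM}{m},\ \frac{(u-v)M}{m-b}\right).
\]
This interval has the stated length. Given $c$, set $x=cm-uM$ and $x'=cb-vM$. The condition $c\in I$ says that $0<x<x'$. We also have $\gcd(x,x')=\gcd(c,M)=1$ and $mx'-bx=M$.

Write the Euclidean chain of $(x',x)$ in increasing order as
\[
s_0=0,\quad s_1=1,\quad\dotsc,\quad s_j=x,\quad s_{j+1}=x',
\]
so that $s_{i-1}+s_{i+1}=d_is_i$ with $d_i\geq2$ for $1\leq i\leq j$. Set $r_{j+1}=b$ and $r_j=m$, and define $r_{i-1}=d_ir_i-r_{i+1}$ for $i=j,\dotsc,1$. Applying Lemma~\ref{lem:extend}$(b)$ with $d=d_j,\dotsc,d_1$ extends $X$ to a network of type $(r_0,r_1)$ with the same hidden part.

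The two sequences satisfy the same recurrence, so $r_is_{i+1}-r_{i+1}s_i$ does not depend on $i$. Comparing $i=0$ with $i=j$ gives $r_0=M$. The congruence $r_i\equiv r_1s_i\pmod M$ holds for $i=0,1$ and hence for all $i$. For $i=j$ and $i=j+1$, it reads $m\equiv r_1cm$ and $b\equiv r_1cb$. Since $m$ and $b$ are coprime, $r_1c\equiv1\pmod M$.
\end{proof}

\begin{corollary}\label{cor:absorb}
For every admissible split network $X$, there is a constant $M_0(X)$ with the following property. For every $M>M_0(X)$ and every coset of the squares in $(\ZZ/M\ZZ)^\times$, the network $X$ is a piece of an admissible split network with hidden part $H(X)$ and type $(M,b_1)$, where $b_1$ lies in the given coset.
\end{corollary}

\begin{proof}
A unit and its inverse lie in the same coset, so it suffices to find an element of the coset in the interval $I$ of Proposition~\ref{prop:through}. Let $c_0$ represent the coset, and let $\omega$ be the number of distinct prime factors of $M$. There are at most $2^{\omega+1}$ real Dirichlet characters $\chi$ modulo $M$. The coset meets $I$ exactly when
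\[
\sum_{\chi\text{ real}}\chi(c_0)\sum_{c\in I}\chi(c)>0.
\]
The principal character contributes $\frac{\phi(M)}{m(m-b)}+O(2^\omega)$, where $\phi$ is Euler's function. By the P\'olya--Vinogradov inequality~\cite[Theorem~9.18]{MV}, every other character contributes $O(\sqrt M\log M)$. Since $2^\omega=M^{o(1)}$ and $\phi(M)=M^{1-o(1)}$, the sum is positive for large $M$.
\end{proof}

\subsection{Finiteness of the set of exceptions}

Corollary~\ref{cor:absorb} needs a summand of large exponent. The next lemma takes its place when there are many summands of small exponent.

\begin{lemma}\label{lem:small}
Let $n\geq3$ be odd, and let $\Theta$ be $E_1$, $E_2$, or $F_3$. Some planar graph has Jacobian $\Theta\oplus\Delta$, where $\Delta$ is an orthogonal sum of one or two cyclic groups of order $n$.
\end{lemma}

\begin{proof}
For $E_2$, apply Proposition~\ref{prop:wheatstone} to two copies of $X(2n,n-2)$. Here $T=2+2n(n-2)\equiv0\pmod8$. For $F_3$, apply it to $X(4n,n+2)$ and $X(4n,3n+2)$. Here $T=4+4n(n+1)\equiv4\pmod8$.

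For $E_1$, take a path with $(n+3)/2$ edges, double three of them, and identify the two ends. Before the identification, the resistance between the ends is $n/2$. By Lemma~\ref{lem:identify}$(a)$, the graph has $4n$ spanning trees. Moreover, the differences $e_1,e_2,e_3$ along the double edges, oriented along the path, satisfy $R(e_i,e_i)=\frac12-\frac1{2n}$ and $R(e_i,e_j)=-\frac1{2n}$ for $i\neq j$. The elements $e_1-e_2$, $e_2-e_3$, and $2e_1$ thus have the Gram matrix of $E_1\oplus C_n(-2)$ modulo $\ZZ$, and Lemma~\ref{lem:recognize} applies.
\end{proof}

\begin{theorem}\label{thm:rank}
For each $k$, all but finitely many groups with pairing that have at most $k$ even invariant factors are Jacobians of planar graphs.
\end{theorem}

\begin{proof}
Suppose $\Gamma$ has at most $k$ even invariant factors and is not the Jacobian of a planar graph. We will bound $\abs\Gamma$ in terms of $k$. Decompose $\Gamma$ into indecomposables. Let $\Gamma_0$ be the sum of the summands isomorphic to $E_1$, $E_2$, or $F_3$, and let $h\leq k/2$ be their number. By Theorem~\ref{thm:indec}, we have $h\geq1$, and any of the other summands can be supplied by taking a wedge.

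By Lemmas~\ref{lem:hidden} and~\ref{lem:combine}, we can fix an admissible split network $X$ with hidden part $\Gamma_0$. There are finitely many possibilities for $\Gamma_0$, so $M_0=\max\{M_0(X),8\}$ is bounded in terms of $k$.

First, $\Gamma$ has no cyclic summand of order $M>M_0$ in this decomposition. Otherwise Corollary~\ref{cor:absorb}, Lemma~\ref{lem:extend}$(a)$, and (P1) would realize the sum of $\Gamma_0$ and that summand.

Second, there is no summand $E_j$ or $F_j$ with $2^{j-1}>M_0$. Otherwise, use Corollary~\ref{cor:absorb} to extend $X$ to a network $Y$ of type $(2^{j-1},b_1)$ with $b_1$ a square, so that $b_1\equiv1\pmod8$. By Proposition~\ref{prop:wheatstone}, the graphs $W(Y,X(2^{j-1},7))$ and $W(Y,X(2^{j-1},3))$ would realize $\Gamma_0\oplus E_j$ and $\Gamma_0\oplus F_j$.

Third, for each odd prime power $n$, there are at most $2h$ summands of order $n$. Indeed, Lemma~\ref{lem:small} realizes $\Gamma_0\oplus\Delta$, where $\Delta$ is a sum of at most $2h$ cyclic groups of order $n$. If there were more than $2h$ summands of order $n$, then by (P2) their sum would be isomorphic to the sum of $\Delta$ and some further cyclic groups. This would realize $\Gamma$.

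Thus the summands have bounded order, each odd order occurs boundedly often, and at most $k$ summands have even order. The bound on $\abs\Gamma$ follows.
\end{proof}

\section{Biconnected graphs}\label{sec:biconn}

So far we have formed orthogonal sums by taking wedges. We now replace the cut vertex of a wedge by a hexagon without changing the Jacobian.

\subsection{Splicing}

Let $Z_1=X(5,3)$ and $Z_2=X(7,4)$ be the two networks described after Proposition~\ref{prop:chain}. Their resistances are $3/2$ and $4/3$. Their Jacobians have orders $2$ and $3$ and are generated by the terminal differences.

\begin{lemma}\label{lem:splice}
Let $G_1$ and $G_2$ be planar biconnected graphs with pieces $Z_1$ and $Z_2$, respectively. There is a planar biconnected graph $G$ with
\[
\Jac(G)\cong\Jac(G_1)\oplus\Jac(G_2).
\]
Every piece of $G_2$ that is edge-disjoint from $Z_2$ is also a piece of $G$.
\end{lemma}

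\begin{proof}
Let $Y_i$ be obtained from $G_i$ by deleting the edges and the nonterminal vertex of $Z_i$, and give it the terminals of $Z_i$. The graph $Y_i^+$ is $G_i$ with $Z_i$ replaced by an edge, so it is planar and biconnected. Hence $Y_i$ is an admissible network.

Let $K$ be the $6$-cycle $v_0v_1\dotsm v_5$. Form $G$ by attaching $Y_1$ at $v_0,v_3$ and $Y_2$ at $v_1,v_5$. This is the complete graph on $v_0,v_1,v_3,v_5$ with two edges subdivided and two others replaced by admissible networks. It is therefore planar and biconnected, and the last assertion of the lemma is clear.

Set $\varepsilon_1=v_0-v_3$ and $\varepsilon_2=v_1-v_5$. We have $R_K(\varepsilon_1,\varepsilon_1)=3/2$ and $R_K(\varepsilon_2,\varepsilon_2)=4/3$. The reflection of $K$ through $v_0$ and $v_3$ fixes $\varepsilon_1$ and negates $\varepsilon_2$, so $R_K(\varepsilon_1,\varepsilon_2)=0$. The isomorphism $\Jac(K)\to\ZZ/6\ZZ$ induced by $v_i\mapsto i$ sends $\varepsilon_1$ and $\varepsilon_2$ to elements of orders $2$ and $3$.

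The wedge of $Z_1$ and $Z_2$, with its two terminal differences, has exactly the same Jacobian, marked classes, and Gram matrix. By Proposition~\ref{prop:attach}$(a)$, attaching $Y_1$ and $Y_2$ to this wedge gives a graph with the same Jacobian as $G$. That graph is a wedge of $G_1$ and $G_2$.
\end{proof}

Call a group with pairing \emph{spliceable} if it is the Jacobian of a planar biconnected graph with edge-disjoint pieces $Z_1$ and $Z_2$.

\begin{corollary}\label{cor:splice}
Every nonempty orthogonal sum of spliceable groups is the Jacobian of a planar biconnected graph.
\end{corollary}

\begin{proof}
Add the summands one at a time using Lemma~\ref{lem:splice}, with the new summand in the role of $\Jac(G_2)$. The copy of $Z_1$ in $G_2$ survives and is available for the next step.
\end{proof}

\subsection{Groups with large invariant factors}

\begin{theorem}\label{thm:biconn}
The following statements hold.
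\begin{enumerate}[$(a)$]
\item If $n=17$ or $n>4416$, then for every $j\geq1$ there is a planar biconnected graph whose Jacobian is isomorphic as a group to $(\ZZ/n\ZZ)^j$.
\item There is a constant $N_0$ such that every nontrivial group with pairing whose invariant factors all exceed $N_0$ is the Jacobian of a planar biconnected graph.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be the series connection of $Z_1$ and $Z_2$. It has resistance $17/6$ and is split of type $(23,17)$, with trivial hidden part.

For $(a)$, by Corollary~\ref{cor:splice} it suffices to find one spliceable cyclic group of order $n$. The parallel connection of $Z_1$ and $Z_2$ has $2\cdot3\cdot(\frac32+\frac43)=17$ spanning trees, which settles $n=17$. Now let $n>4416$ have $\omega$ distinct prime factors. We claim that $n>138\cdot2^\omega$. For $\omega\leq5$, this holds because $4416=138\cdot2^5$. For $\omega\geq6$, it follows from $n\geq30030\cdot2^{\omega-6}$.

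The interval that Proposition~\ref{prop:through} associates with $Z$ and $M=n$ has length $n/138$, so it contains $2^\omega$ consecutive integers. By a theorem of Kanold~\cite{Kanold}, any $2^\omega$ consecutive integers include one coprime to $n$. Hence $Z$ is a piece of an admissible split network $Y$ of type $(n,b_1)$ with trivial hidden part. The graph $Y^+$ shows that $C_n(b_1)$ is spliceable.

For $(b)$, we first exhibit three families of spliceable groups.
\begin{enumerate}[(i)]
\item Every cyclic group with pairing of sufficiently large order is spliceable. This follows by applying Corollary~\ref{cor:absorb} to $Z$ and then using Lemma~\ref{lem:extend}$(a)$ and (P1).

\item Let $\Theta$ be $E_k$ or $F_k$ with $k\leq3$. Then $\Theta\oplus C_n(c)$ is spliceable for all sufficiently large $n$. Indeed, Lemmas~\ref{lem:hidden} and~\ref{lem:combine} give an admissible split network with hidden part $\Theta$ that contains $Z$ as a piece, and we argue as in (i).

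\item Let $\Theta$ be $E_k$ or $F_k$ with $k\geq4$, and let $n$ and $n'$ be odd with $2^{k-1}n>M_0(Z)$. Then $\Theta\oplus C_n(c)\oplus C_{n'}(c')$ is spliceable. To see this, choose a unit $b'$ modulo $2^{k-1}n'$ with $2^{k+1}b'\equiv c'\pmod{n'}$, and let $X'=X(2^{k-1}n',b')$. By the Chinese remainder theorem, there is a unit $b$ modulo $2^{k-1}n$ such that $2^{k+1}b\equiv c\pmod n$ and such that $nb+n'b'$ is $0$ or $4$ modulo $8$, as required for $\Theta$. Since $8$ divides $2^{k-1}n$, every $b_1$ in the same coset of the squares satisfies $b_1\equiv b\pmod8$. Use Corollary~\ref{cor:absorb} to extend $Z$ to a network $X$ of type $(2^{k-1}n,b_1)$ for some such $b_1$. Proposition~\ref{prop:wheatstone} and (P1) show that $W(X,X')$ has the required Jacobian.
\end{enumerate}

Now let $\Gamma$ have invariant factors $n_1,\dotsc,n_h$. Decompose each Sylow subgroup of $\Gamma$ into indecomposables. For each prime $p$, assign their cyclic factors to distinct indices $i$, so that the factor assigned to $i$ has order equal to the $p$-part of $n_i$. Each summand $E_k$ or $F_k$ occupies two indices. Collecting summands by index writes $\Gamma$ as an orthogonal sum of cyclic groups of order $n_i$ and of groups
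\[
\Theta\oplus C_n(c)\oplus C_{n'}(c'),
\]
where $\Theta$ is $E_k$ or $F_k$, the numbers $n$ and $n'$ are odd, and $2^kn$ and $2^kn'$ are invariant factors.

Suppose all the $n_i$ exceed a sufficiently large constant $N_0$. The cyclic groups are then spliceable by (i). A group of the second kind with $k\geq4$ is spliceable by (iii). One with $k\leq3$ has $n,n'>N_0/8$, so it is a sum of two spliceable groups by (i) and (ii). Corollary~\ref{cor:splice} completes the proof.
\end{proof}

In particular, infinitely many planar biconnected graphs have a Jacobian of exponent $17$.

\end{document}
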